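\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{{\cal E}}
\newcommand{\C}{{\cal C}}
\newcommand{\G}{{\bf \Gamma}}
\newcommand{\ab}{\bar\alpha}
\newcommand{\Pf}{{\rm Pf}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\sect}[2]{\bigskip\noindent{\bf #1} #2\par\nopagebreak\bigskip}
\begin{document}
\title{Conformal symmetry breaking and the solution of the non-forward BFKL
equation at next-to-leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At next-to-leading order the running of the coupling breaks the conformal
invariance of the QCD Pomeron. We compute in closed form the matrix of the
symmetry-breaking term between the conformal eigenfunctions of the mixed
representation, for any non-zero momentum transfer and for all conformal spins
and dimensions. Off the diagonal it is a rational function times a combination
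of four values of the leading-order characteristic function. This gives the
Green function and the eigenfunctions of the non-forward BFKL equation in QCD
with next-to-leading logarithmic accuracy. At large rapidity $Y$ the relative
correction begins with a term $\alpha_s(\alpha_sY)^{3/2}$. We determine its
coefficient and that of the following term.
\end{abstract}

\sect{1.}{Introduction}

The leading-order (LO) BFKL equation \cite{BFKL} is solved at any momentum
transfer $q$ by Lipatov's expansion over the eigenfunctions of the M\"obius
group \cite{lip}, labelled by a conformal spin $n$ and a dimension $\nu$.
Navelet and Peschanski \cite{NP} made this solution explicit by writing each
eigenfunction, at fixed $q$, as two conformal blocks built from Bessel
functions. The next-to-leading-order (NLO) kernel has since been computed, first
at $q=0$ \cite{FL} and then for all $q$ \cite{FF,rc}. It can be brought to a form
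in which M\"obius invariance is broken by a single term, proportional to the beta
function \cite{BC,FFG}. In ${\cal N}=4$ Yang--Mills theory this term is absent
and the LO eigenfunctions survive. In QCD they do not.

At $q=0$ the NLO equation of QCD was solved by Chirilli and Kovchegov \cite{CK},
who constructed corrected eigenfunctions; see also \cite{Gr,PFP}. In that case
the conformal spin is conserved and the breaking term is a first-order
differential operator in $\nu$. At $q\neq0$ it connects all dimensions and all
spins of equal parity. Ross \cite{Ross} set up first-order perturbation theory
for this problem at $n=0$. He did not compute the matrix of the non-conformal
kernel, and evaluated only a diagonal coefficient for one of its terms. To our
knowledge this matrix has remained unknown, and applications at large $q$ still
use the forward eigenvalue with a chosen scale for the coupling, as in \cite{BG}.
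Spin mixing by the running coupling has recently been studied in the
colour-octet channel \cite{octet}, where the kernel is different and the
M\"obius group acts on momenta. The purpose of this paper is to obtain the full
matrix for the Pomeron, and with it the solution at $q\ne0$.

The idea is to split the LO kernel into two halves, each of which moves one end
of the dipole. Their sum is diagonal in the conformal basis. Their difference,
like the logarithm of the dipole size, turns out to have rational off-diagonal
matrix elements, which are fixed by the behaviour of the conformal blocks at
infinity. The running-coupling term can be expressed through these two operators
and the Casimir operators. The outcome plays the role that the off-diagonal
anomalous dimensions have in collinear evolution \cite{BKM}.

Section 2 states the two inputs that we take from the literature, the NLO kernel
and the LO spectral decomposition. In section 3 we reduce the running-coupling
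term to simpler operators, and in section 4 we compute its matrix. Section 5
contains the solution of the equation. The integrals are done in the appendices.

The results are the following.

i) The exact matrix of the running-coupling term in the conformal basis, for all
$n,\nu,n',\nu'$ and $q\neq0$: formulae (\ref{main}--\ref{d}).

ii) The non-forward Green function, including all terms $\alpha_s(\alpha_sY)^k$,
and the NLO eigenfunctions and eigenvalues: formulae (\ref{omega}--\ref{eigen}).
They extend the solution of \cite{NP} by one order, and that of \cite{CK} to
non-zero momentum transfer.

iii) The first two terms of the NLO correction at large rapidity: formula
(\ref{asym}).

\sect{2.}{The NLO kernel and the conformal basis}

Let $N_{12}=N(\rho_1,\rho_2)$ be the amplitude of a dipole with ends at the
complex transverse coordinates $\rho_1,\rho_2$, and let $\rho_{ij}=\rho_i-\rho_j$.
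We write $\ab=\alpha_s(M^2)N_c/\pi$, where $M$ is the $\overline{\rm MS}$ scale,
and $\beta=(11N_c-2n_f)/12N_c$. In the quasi-conformal form of \cite{BC,FFG} the
NLO equation is
\begin{equation}
\partial_YN={\cal K}N,\qquad {\cal K}=\ab H+\ab^2\,(K_c+\beta R).
\label{evol}
\end{equation}
Here $K_c$ is M\"obius invariant, and
\begin{align}
(HN)_{12}&=\int\frac{d^2\rho_3}{2\pi}\,
\frac{|\rho_{12}|^2}{|\rho_{13}\rho_{23}|^2}\,(N_{13}+N_{32}-N_{12}),
\label{H}\\
(RN)_{12}&=\ln\frac{|\rho_{12}|^2M^2e^{2\gamma_E}}{4}\ (HN)_{12}+(R'N)_{12},
\label{R}\\
(R'N)_{12}&=\int\frac{d^2\rho_3}{2\pi}
\left(\frac1{|\rho_{13}|^2}-\frac1{|\rho_{23}|^2}\right)
\ln\frac{|\rho_{13}|^2}{|\rho_{23}|^2}\ (N_{13}+N_{32}-N_{12}).
\label{Rp}
\end{align}
This is the linearization of eq.~(2.9) of \cite{WF}. It is related to the
momentum-space kernel by explicit transformations, which move terms between the
kernel and the impact factors \cite{FFG}. The Pomeron amplitude is symmetric
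under $\rho_1\leftrightarrow\rho_2$. We let $H$ and $R$ act on antisymmetric
functions too, since these will occur as intermediate states.

Complex powers are labelled by pairs $a=\gamma+m/2$, $\tilde a=\gamma-m/2$ with
$m$ an integer. As is usual for $SL(2,{\mathbb C})$ \cite{DKM}, we display only
the first member of a pair:
\begin{equation}
[z]^a=z^a\bar z^{\tilde a},\qquad \G(a)=\frac{\Gamma(a)}{\Gamma(1-\tilde a)},
\qquad \int Da=\sum_{m=-\infty}^{\infty}\int\frac{d\gamma}{2\pi i}.
\end{equation}
Thus $1-a$ stands for $(1-a,1-\tilde a)$. A shift of one member alone is always
written out, as in $(a+1,\tilde a)$. The conformal weights are
\begin{equation}
\mu=\frac n2+i\nu,\quad \tilde\mu=-\frac n2+i\nu,\quad h=\frac12+\mu,\quad
\lambda=h(h-1)=\mu^2-\frac14,
\end{equation}
so that $\tilde\lambda=\lambda^*$. Primed letters refer to a second weight
$\mu'$.

At fixed $q\ne0$ we put $N=e^{iq\cdot(\rho_1+\rho_2)/2}g(z)$, with
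\begin{equation}
z=\bar q\rho_{12}/2,\qquad \xi=\re z,\qquad L=\ln|z|^2,\qquad\theta=z\partial_z .
\end{equation}
The exchange of the two ends is $z\to-z$, which we call parity. The operators
$\theta_1=\rho_{12}\partial_1$ and $\theta_2=\rho_{21}\partial_2$ act on $g$ as
$\theta_{1,2}=\theta\pm iz/2$. The holomorphic Casimir operator is
\begin{equation}
\C=-\rho_{12}^2\partial_1\partial_2=(\theta_2-1)\theta_1=(\theta_1-1)\theta_2
=\theta(\theta-1)+z^2/4,
\label{cas}
\end{equation}
and $\tilde\C$ is its antiholomorphic partner. Their common eigenfunctions, with
eigenvalues $\lambda$ and $\lambda^*$, are those of \cite{NP}. We normalize them
as
\begin{equation}
\E_\mu(z)=\frac{i^n\pi|z|}{2\sin\pi\mu}
\left[J_{-\mu}\!\left(\frac z2\right)J_{-\tilde\mu}\!\left(\frac{\bar z}2\right)
-(-1)^nJ_{\mu}\!\left(\frac z2\right)J_{\tilde\mu}\!\left(\frac{\bar z}2\right)
\right].
\label{bessel}
\end{equation}
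Then $\E_{-\mu}=\E_\mu$, and $\E_\mu$ has parity $(-1)^n$. Appendix {\bf A1}
establishes the Mellin representation, with $0<\re\gamma<1/2$,
\begin{equation}
e^{i\xi}\E_\mu=\int Da\ f_\mu(a)\,[z]^a,\qquad
f_\mu(a)=i^m\,\G(a)\,\G(h-a)\,\G(1-h-a),
\label{mellin}
\end{equation}
and the limits
\begin{align}
\E_\mu&=e^{i\xi}+(-1)^ne^{-i\xi}+O(1/|z|), && z\to\infty,
\label{large}\\
\E_\mu&=A_\mu[z]^h+A_{-\mu}[z]^{1-h}+O(|z|^2), && z\to0,
\label{small}
\end{align}
where
\begin{equation}
A_\mu=i^{|n|}\,2^{-1-4i\nu}\,\frac{\Gamma(|n|/2-i\nu)}{\Gamma(1+|n|/2+i\nu)},
\qquad |A_\mu|=\frac1{2|\mu|}.
\label{A}
\end{equation}

From \cite{lip} we use that $H\E_\mu=\chi(\mu)\E_\mu$, with
\begin{equation}
\chi(\mu)=2\psi(1)-2\,\re\psi\!\left(\frac{1+|n|}2+i\nu\right),
\qquad\chi(0)=4\ln2,
\label{chi}
\end{equation}
and that the $\E_\mu$ form a complete orthogonal system for the scalar product
$\langle g'|g\rangle=\int g'^*g\ d^2z/\pi|z|^4$. Writing $|\mu\rangle$ for
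$\E_\mu$, one has in our normalization
\begin{gather}
\langle\mu'|\mu\rangle=\frac{\pi}{2|\mu|^2}
\left[\delta_{n,n'}\delta(\nu-\nu')+\delta_{n,-n'}\delta(\nu+\nu')\right],
\label{ortho}\\
\int d\sigma(\mu)\,|\mu\rangle\langle\mu|=1,\qquad
\int d\sigma(\mu)\equiv\frac1\pi\sum_n\int_{-\infty}^{\infty}|\mu|^2\,d\nu .
\label{complete}
\end{gather}
M\"obius invariance gives $K_c\E_\mu=\chi_c(\mu)\E_\mu$ for the even spins of the
Pomeron. The function $\chi_c$ is fixed by the forward kernel, see (\ref{chic})
below. The only unknown is therefore the matrix of $R$.

Matrix elements are distributions in $\nu$ and $\nu'$. They are defined on wave
packets $\int d\nu\,\varphi(\nu)\E_\mu$, where $\varphi$ is smooth and has compact
support avoiding $\mu=0$ and $\lambda=0$. We write
$\Pf\,x^{-k}=\frac12[(x+i0)^{-k}+(x-i0)^{-k}]$ for the finite part.

\sect{3.}{Reduction of the running-coupling term}

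Given a function $F(a)$ of the pair $a$, let $\{F\}_1$ be the operator
$F(\theta_1,\bar\theta_1)$. It multiplies $[\rho_{12}]^a$ by $F(a)$ at fixed
$\rho_2$, and so acts on $\E_\mu$ by inserting $F(a)$ in (\ref{mellin}). Let
$\{F\}_2$ be its image under parity, and let
$\{F\}_\pm=\frac12(\{F\}_1\pm\{F\}_2)$. Define
\begin{equation}
X(a)=2\psi(1)-\psi(a)-\psi(1-\tilde a),\qquad \dot X=\partial_\gamma X,
\qquad Z=X^2-\dot X .
\end{equation}
By the reflection formula $X$ is even in $m$. It is analytic for
$0<\re\gamma<1$, and $X(h)=\chi(\mu)$. The functions $X/a$ and $X/\tilde a$ are
analytic in the same strip, because $X$ vanishes at $\gamma=1/2$, $m=\pm1$. In
Appendix {\bf A2} we show that
\begin{equation}
H=\{X\}_+,\qquad R'=\left\{\frac Z2-\frac Xa-\frac X{\tilde a}\right\}_+ .
\label{mult}
\end{equation}

At $q=0$ this is the known action of the kernel on powers \cite{rc}, and it
identifies $\chi_c$. Indeed the momentum-space operator $\ln(k^2/M^2)$ multiplies
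$[\rho]^a$ by $-\ln(|\rho|^2M^2e^{2\gamma_E}/4)-X+1/a+1/\tilde a$. Hence $R$ acts
on powers as $-X\ln(k^2/M^2)-X^2/2-\dot X/2$. Let $\chi_1(\mu)$ be the part of the
forward NLO characteristic function \cite{FL} that is even in $\nu$, normalized as
in eq.~(12) of \cite{CK}. The transformations of \cite{FFG} add only multiples of
the odd functions $\dot X$ and $X\dot X$, so that
\begin{equation}
\chi_c=\chi_1+\beta\chi^2/2 .
\label{chic}
\end{equation}

At $q\neq0$ the two halves $\{F\}_1$ and $\{F\}_2$ differ. We introduce the
parity-odd operator
\begin{equation}
D=\{X\}_- ,
\end{equation}
and proceed to express $R$ through $H$, $L$ and $D$.

The Mellin transform (\ref{mellin}) obeys the recursion
\begin{equation}
\left[a(a-1)-\lambda\right]f_\mu(a)=i\,(a-1)\,f_\mu(a-1,\tilde a).
\label{rec}
\end{equation}
The left-hand side is analytic for $0<\re\gamma<1$, since the bracket cancels the
poles at $a=h$ and $a=1-h$. Let $F$ be analytic and polynomially bounded in this
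strip, and apply $\C-\lambda=[\theta_1(\theta_1-1)-\lambda]-iz\theta_1$ to
$\{F\}_1\E_\mu$. In the first term we move the contour by $1/2$ to the right, use
(\ref{rec}), and rename $(a-1,\tilde a)$ as $a$. This gives, for $z\neq0$,
\begin{equation}
(\C-\lambda)\{F\}_1\E_\mu=iz\,\big\{a\,[F(a+1,\tilde a)-F(a)]\big\}_1\,\E_\mu .
\label{shift}
\end{equation}
The same relation holds for $\{F\}_2$ with $-iz$ in place of $iz$. Under the
shift $(a,\tilde a)\to(a+1,\tilde a)$, the functions $X$ and $\dot X$ change by
$-1/a$ and $1/a^2$, so $Z$ changes by $-2X/a$. Together with
$[\C,L]=2\theta-1$, this yields
\begin{align}
(\C-\lambda)\,L\,\E_\mu&=(2\theta-1)\,\E_\mu, \label{idL}\\
(\C-\lambda)\,D\,\E_\mu&=-iz\,\E_\mu, \label{idD}\\
(\C-\lambda)\,\{Z\}_+\E_\mu&=-2iz\,D\,\E_\mu. \label{idZ}
\end{align}

The factorized forms in (\ref{cas}) give $\C\{X/a\}_1=(\theta_2-1)\{X\}_1$ and
$\C\{X/a\}_2=(\theta_1-1)\{X\}_2$. We average these and use (\ref{idL}) and
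(\ref{idZ}):
\begin{align}
\C\,\{X/a\}_+\E_\mu&=(\theta-1)H\E_\mu-\frac{iz}2D\E_\mu\nonumber\\
&=\frac12(\C-\lambda)B\,\E_\mu-\frac12\chi(\mu)\E_\mu,
\qquad B\equiv LH+\frac12\{Z\}_+ .
\label{Xa}
\end{align}
The same steps apply to $X/\tilde a$, with $\tilde\C$ and $\lambda^*$. We now
project (\ref{Xa}) on $\langle\mu'|$. Appendix {\bf A3} shows that $\C$ may then be
replaced by $\lambda'$ with no boundary term. Since
$LH+R'=B-\{X/a\}_+-\{X/\tilde a\}_+$, we get
\begin{equation}
\langle\mu'|LH+R'|\mu\rangle=\re\frac{\lambda}{\lambda'}\ \langle\mu'|B|\mu\rangle
+\chi(\mu)\,\re\frac1\lambda\ \langle\mu'|\mu\rangle .
\label{red}
\end{equation}

It remains to rewrite $B$. From $\{X\}_{1,2}=H\pm D$ we have
$\{X^2\}_+=H^2+D^2$. From $L[z]^a=\partial_\gamma[z]^a$ we have
$\{\dot X\}_+=HL-LH$. Therefore
\begin{equation}
B=\frac32\,LH-\frac12\,HL+\frac12\,H^2+\frac12\,D^2 .
\label{B}
\end{equation}

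\sect{4.}{The matrix of the kernel in the conformal basis}

The right-hand sides of (\ref{idL}) and (\ref{idD}) are annihilated by
$\tilde\C-\lambda^*$. The off-diagonal elements of $L$ and $D$ are thus pure
boundary terms, determined by (\ref{large}). We evaluate them in Appendix
{\bf A3}, together with the diagonal term of $L$, and find
\begin{align}
\langle\mu'|L|\mu\rangle&=\ell(\mu)\,\langle\mu'|\mu\rangle
+\Pf\,\frac{1+(-1)^{n+n'}}{|\mu^2-\mu'^2|^2},
\label{Lmat}\\
\langle\mu'|D|\mu\rangle&=-\,\frac{1-(-1)^{n+n'}}{|\mu^2-\mu'^2|^2},
\label{Dmat}
\end{align}
where
\begin{equation}
\ell(\mu)=4\ln2+\re\!\left[\psi\!\left(\frac{|n|}2+i\nu\right)
+\psi\!\left(1+\frac{|n|}2+i\nu\right)\right].
\label{ell}
\end{equation}
The denominator in (\ref{Dmat}) never vanishes when $n+n'$ is odd. By
completeness, the matrix of $D^2$ is then an absolutely convergent sum and
integral of a rational function. It is computed in Appendix {\bf A4}. For $n+n'$
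even,
\begin{equation}
\langle\mu'|D^2|\mu\rangle=2\,
\frac{\chi(\mu)+\chi(\mu')+2\chi(0)-2\chi\big(\frac{\mu+\mu'}2\big)
-2\chi\big(\frac{\mu-\mu'}2\big)}{|\mu^2-\mu'^2|^2}.
\label{D2}
\end{equation}
The weights $(\mu\pm\mu')/2$ have integer spins $(n\pm n')/2$ and dimensions
$(\nu\pm\nu')/2$, so the definition (\ref{chi}) applies to them.

We insert (\ref{Lmat}) and (\ref{D2}) in (\ref{B}), where the terms in
$\chi(\mu')$ cancel. We then use (\ref{red}) and
$R=\ln(M^2e^{2\gamma_E}/|q|^2)\,H+LH+R'$. The matrix of $R$ vanishes by parity for
$n+n'$ odd. For $n+n'$ even we obtain our main result,
\begin{equation}
\langle\mu'|R|\mu\rangle=d(\mu)\,\langle\mu'|\mu\rangle+\Pf\ r(\mu',\mu),
\label{main}
\end{equation}
with
\begin{equation}
\boxed{\ r(\mu',\mu)=2\,\re\!\left(\frac{4\mu^2-1}{4\mu'^2-1}\right)
\frac{2\chi(\mu)+\chi(0)-\chi\big(\frac{\mu+\mu'}2\big)
-\chi\big(\frac{\mu-\mu'}2\big)}{|\mu^2-\mu'^2|^2}\ }
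\label{r}
\end{equation}
and
\begin{equation}
d(\mu)=\chi(\mu)\left[\ln\frac{M^2}{|q|^2}+2\gamma_E+\ell(\mu)
+\frac12\chi(\mu)+\re\frac4{4\mu^2-1}\right].
\label{d}
\end{equation}
For instance, the element leading from $n=0$ to $n'=2$ at $\nu=\nu'=0$ is
$r=-8\ln2$.

Formula (\ref{r}) passes two tests which were not imposed in its derivation.

First, its singularity at $\mu'=\mu$ comes from small dipoles and must be
governed by the forward kernel. Insert (\ref{small}) in the scalar product, and
let $R$ act on the powers through (\ref{R}) and (\ref{mult}). With $n'=n$ and
$x=\nu-\nu'$, this predicts
\begin{equation}
r=\frac1{2|\mu\mu'|}\left[\frac{\chi}{x^2}+\frac1x\left(\frac12\partial_\nu\chi
-\chi\,\im\Big(\frac1h+\frac1{\tilde h}\Big)\right)\right]+O(1).
\end{equation}
In (\ref{r}) the numerator is $\chi+\frac x2\partial_\nu\chi+O(x^2)$, and
$\re(\lambda/\lambda')=1-x\,\im(1/h+1/\tilde h)+O(x^2)$. Both poles agree.

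Second, for odd spins the factor $\re(\lambda/\lambda')$ has a pole at
$\mu'=1/2$. It has to cancel, because $R$ maps a wave packet to a function of
finite norm. It does: the duplication formula for $\psi$ gives
$\chi(\frac\mu2+\frac14)+\chi(\frac\mu2-\frac14)=2\chi(\mu)+\chi(0)$.

\sect{5.}{Green function, eigenfunctions and high-energy behaviour}

From now on all spins are even. By completeness, (\ref{main}) says that for
$\mu\neq0$
\begin{equation}
R\,\E_\mu=d(\mu)\,\E_\mu+\Pf\!\int d\sigma(\mu')\ r(\mu',\mu)\,\E_{\mu'} .
\label{action}
\end{equation}
The tail of the integral converges in norm, since $r=O(|\mu'|^{-6}\ln|\mu'|)$ at
fixed $\mu$. We collect the diagonal terms of ${\cal K}$ in
\begin{equation}
\omega(\mu)=\ab\chi+\ab^2(\chi_c+\beta d)
=\ab(Q_\mu^2)\,\chi(\mu)+\ab^2\chi_1(\mu)+O(\ab^3),
\label{omega}
\end{equation}
where, by (\ref{chic}) and (\ref{d}),
\begin{equation}
\ln\frac{|q|^2}{Q_\mu^2}=2\gamma_E+\ell(\mu)+\chi(\mu)+\re\frac4{4\mu^2-1}.
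\label{scale}
\end{equation}

Next-to-leading logarithmic accuracy means expanding $N=N^{(0)}+\ab N^{(1)}+\dots$
at fixed $\tau=\ab Y$. Equation (\ref{evol}) becomes
\[
\partial_\tau N^{(0)}=HN^{(0)},\qquad
\partial_\tau N^{(1)}=HN^{(1)}+(K_c+\beta R)N^{(0)} .
\]
For the initial condition $\E_\mu$ we have $N^{(0)}=e^{\tau\chi(\mu)}\E_\mu$ and
\[
N^{(1)}=\int_0^\tau dy\ e^{(\tau-y)H}(K_c+\beta R)\,e^{y\chi(\mu)}\E_\mu .
\]
This is the perturbation theory considered in \cite{Ross}, and (\ref{action})
makes it explicit. Define the Green function by
$g(z,Y)=\int G(z,z';Y)\,g(z',0)\,d^2z'/\pi|z'|^4$. Up to $O(\ab^2)$ at fixed
$\tau$,
\begin{multline}
G(z,z';Y)=\int d\sigma(\mu)\ \E^*_\mu(z')\Bigg[e^{\omega(\mu)Y}\E_\mu(z)\\
+\ab\beta\ \Pf\!\int d\sigma(\mu')\ r(\mu',\mu)\,
\frac{e^{\tau\chi(\mu)}-e^{\tau\chi(\mu')}}{\chi(\mu)-\chi(\mu')}\
\E_{\mu'}(z)\Bigg].
\label{green}
\end{multline}
The divided difference is regular, so the finite part concerns only the points
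$\mu'=\pm\mu$. For $\beta=0$ and $\omega=\ab\chi$, formula (\ref{green}) reduces
to the conformal expansion of \cite{lip,NP}.

The NLO eigenfunctions are
\begin{equation}
\Psi_\mu=\E_\mu+\ab\beta\ \Pf\!\int d\sigma(\mu')\,
\frac{r(\mu',\mu)}{\chi(\mu)-\chi(\mu')}\ \E_{\mu'},
\qquad{\cal K}\Psi_\mu=\omega(\mu)\Psi_\mu+O(\ab^3).
\label{eigen}
\end{equation}
Here we exclude the discrete set of $\mu$ for which $\chi(\mu)$ equals one of the
thresholds $\chi(n'/2)$. The function $\chi(\mu')$ decreases strictly with
$|\nu'|$ and tends to $-\infty$ at large $|\mu'|$. The denominator thus has
finitely many zeros, all simple, and the finite part is well defined. The
operator $\chi(\mu)-H$ turns the integral in (\ref{eigen}) into the integral in
(\ref{action}), which proves the eigenvalue equation.

At small $z$ the triple poles at $\mu'=\pm\mu$ multiply $A_\mu[z]^h$ by a
polynomial in $L$ with leading term $-i\ab\beta\chi L^2/(2\partial_\nu\chi)$. This
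is the double logarithm of the forward eigenfunctions \cite{CK}. The other poles
have no forward counterpart. They admix the other spins at the same LO eigenvalue.
As in \cite{CK}, a redefinition of $\nu$ at order $\ab$ changes $\omega$ by a
multiple of $\partial_\nu\chi$; the finite-part prescription fixes this freedom.

Consider finally an amplitude
$\langle\phi'|e^{Y{\cal K}}|\phi\rangle={\cal A}_0+\ab{\cal A}_1+\dots$ between
two fixed even states. Suppose that $c(\mu)=\langle\mu|\phi\rangle$ and
$c'(\mu)=\langle\mu|\phi'\rangle$ are smooth in $\nu$, decrease rapidly with
$|\mu|$ together with their derivatives, and do not vanish at $\mu=0$. Appendix
{\bf A5} shows that, as $\tau\to\infty$,
\begin{multline}
\frac{{\cal A}_1}{{\cal A}_0}=-2\beta\ln2\,\sqrt{14\pi\zeta(3)}\ \tau^{3/2}\\
+\left[\chi_1(0)+4\beta\ln2\,\ln\frac{M^2}{Q_0^2}\right]\tau+O(\tau^{1/2}),
\qquad Q_0=\frac{e^2}{16}\,|q| .
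\label{asym}
\end{multline}
Both coefficients are independent of the external states.

The first term has a simple origin. The momentum transfer acts as a wall for the
diffusion in $L$ \cite{lip}, so the dipoles drift to $-L\sim\sqrt\tau$, where the
coupling is weaker. In forward scattering the diffusion is symmetric, and the
leading non-Regge term $\beta^2\ab^2\tau^3$ appears only at second order
\cite{KM}. The second term of (\ref{asym}) fixes the scale of the coupling in the
Pomeron exponent to $Q_0\simeq0.46\,|q|$. The correction is small only while
$\ab\tau^{3/2}\ll1$.

\sect{6.}{Conclusion and outlook}

The term that breaks conformal invariance in the NLO BFKL kernel has an
elementary matrix in the basis of conformal blocks, given by
(\ref{main}--\ref{d}). Combined with the forward characteristic function, it
specifies the whole NLO kernel at any $q\ne0$ and yields the Green function
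(\ref{green}) and the eigenfunctions (\ref{eigen}). The matrix is exact. The
solution has the same status as the forward one \cite{CK}: it is complete at
next-to-leading logarithmic accuracy, and it resums neither the running coupling
nor the collinear terms to higher orders.

Together with NLO impact factors in the scheme of (\ref{evol}), formula
(\ref{green}) can be applied to gaps between jets and to diffractive production
at large momentum transfer. It would also be interesting to use (\ref{r}) beyond
first order, where Regge poles of the kind found in \cite{lip} should emerge.

\newpage
\noindent{\bf APPENDICES}

\sect{Appendix A1.}{Mellin transform and limits of $\E_\mu$.}

We use $\G(a)\G(1-a)=(-1)^m$ and the standard integrals \cite{DKM}
\begin{equation}
\int\frac{d^2z}{\pi}[z]^{a-1}e^{i(z+\bar z)}=i^m\G(a),\qquad
\int\frac{d^2u}{\pi}[u]^{a-1}[1-u]^{b-1}=\frac{\G(a)\G(b)}{\G(a+b)} .
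\label{basic}
\end{equation}
Take the Fourier transform of Lipatov's function
$[\rho_{12}/\rho_{10}\rho_{20}]^h$ with respect to $\rho_0=\rho_2+u\rho_{12}$, and
normalize it as
\begin{equation}
e^{i\xi}\E_\mu=\frac{i^{-n}[z]^{1-h}}{\G(1-h)}\int\frac{d^2u}{\pi}\
e^{i(zu+\bar z\bar u)}\,[u(1-u)]^{-h}.
\label{fourier}
\end{equation}
At large $z$ the integral is governed by its singular points $u=1$ and $u=0$. By
the first formula (\ref{basic}) they contribute $e^{2i\xi}$ and $(-1)^n$, each
times an asymptotic series $1+O(1/|z|)$ which may be differentiated. This proves
(\ref{large}).

The Mellin transform is $f_\mu(a)=\int[z]^{-a}e^{i\xi}\E_\mu\,d^2z/\pi|z|^2$. For
$0<\re\gamma<1/2$ the $z$ integration gives $i^{-n-m}\G(1-h-a)[u]^{a+h-1}$. The
$u$ integration then gives $\G(a)\G(1-h)/\G(1+a-h)$. Since
$1/\G(1+a-h)=(-1)^{m-n}\G(h-a)$, we obtain (\ref{mellin}).

The poles at $a=h$ and $a=1-h$ give (\ref{small}) with
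$A_\mu=i^n\G(h)\G(-2\mu)$. The duplication formula turns this into
$i^{-n}2^{-1-4i\nu}\G(-\mu)$, which is (\ref{A}). The function (\ref{fourier}) is
a combination of the two conformal blocks \cite{NP}, and these two coefficients
identify it with (\ref{bessel}).

On the line $\re\gamma=1/2$ one has $|f_\mu(a)|=|a(a-1)-\lambda|^{-1}$. In a wave
packet the two poles are smoothed by the $\nu$ integration, so the transform is
smooth on this line and is $O(|a|^{-2})$. The multipliers of section 3 grow at
most like $\ln^2|a|$. By Parseval's formula they map wave packets to functions of
finite norm. So does $L$, by (\ref{large}) and (\ref{small}). In the products in
(\ref{B}), one factor acts on each of the two packets.

\sect{Appendix A2.}{Calculation of the multipliers (\ref{mult}).}

Let $\vartheta=1$ for $|\rho_{13}|<|\rho_{23}|$ and $\vartheta=0$ otherwise. In
(\ref{H}) and (\ref{Rp}) we write
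\[
N_{13}+N_{32}-N_{12}=[N_{32}-\vartheta N_{12}]+[N_{13}-(1-\vartheta)N_{12}].
\]
The two brackets are exchanged by parity, and the first leaves $\rho_2$ fixed. To
find its action on $[\rho_{12}]^a$, set $x=\rho_{32}/\rho_{12}$ and $w=(1-x)/x$,
and consider, for $0<\re\gamma<1/2$,
\begin{equation}
I_k(\epsilon)=\int\frac{d^2x}{\pi}\,
\frac{(x+\bar x-1)^k\,|w|^{2\epsilon}}{|x(1-x)|^2}\,
\big([x]^a-\vartheta\big),\qquad k=0,1 .
\end{equation}
These integrals are analytic near $\epsilon=0$. The multipliers of $H$ and $R'$
are $I_0(0)$ and $I_1'(0)$.

For small $\epsilon>0$ the two terms converge separately. In the term with
$\vartheta$, the domain is $|w|<1$ and the measure is $d^2w/\pi|w|^2$. The factor
$x+\bar x-1=(1-|w|^2)/|1+w|^2$ is the Poisson kernel, whose angular average is 1.
This term therefore equals $-1/\epsilon$ for both values of $k$. For $k=0$ the
other term is, by (\ref{basic}),
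\begin{equation}
b(\epsilon)=\frac{\G(a-\epsilon)\G(\epsilon)}{\G(a)}
=\frac1\epsilon+X+\frac\epsilon2\,Z+O(\epsilon^2).
\end{equation}
An extra factor $x$ or $\bar x$ multiplies it by $1-\epsilon/a$ or
$1-\epsilon/\tilde a$. Hence
\begin{equation}
I_0=b-\frac1\epsilon,\qquad
I_1=b\left(1-\frac\epsilon a-\frac\epsilon{\tilde a}\right)-\frac1\epsilon,
\end{equation}
and (\ref{mult}) follows.

\sect{Appendix A3.}{Boundary terms and the matrices of $L$ and $D$.}

Wave packets are understood throughout. Near $z=0$ a packet and its $\theta$,
$\bar\theta$ derivatives are $|z|$ times rapidly decreasing functions of $L$, so
the origin gives no boundary term. At infinity we insert a smooth cutoff $\eta$,
a fixed function of $L-\ln\Lambda^2$ equal to 1 for $|z|<\Lambda$ and to 0 for
$|z|>2\Lambda$. With $\dot\eta=d\eta/dL$, formula (\ref{large}) gives
\begin{equation}
[\C,\eta]\,\E_{\mu'}=\dot\eta\,(2\theta-1)\E_{\mu'}+\ddot\eta\,\E_{\mu'}
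=iz\,\dot\eta\,\big(e^{i\xi}-(-1)^{n'}e^{-i\xi}\big)+O(1),
\label{comm}
\end{equation}
and similarly for $\tilde\C$. This function is supported in
$\Lambda<|z|<2\Lambda$ and its norm stays bounded. Its scalar product with any
$\Phi$ of finite norm therefore tends to zero as $\Lambda\to\infty$. The formal
adjoint of $\C$ is $\tilde\C$, so for such $\Phi$
\begin{equation}
\langle\mu'|\C\Phi\rangle=\lambda'\langle\mu'|\Phi\rangle,\qquad
\langle\mu'|\tilde\C\Phi\rangle=\lambda'^*\langle\mu'|\Phi\rangle .
\label{parts}
\end{equation}
In view of Appendix {\bf A1}, this justifies (\ref{red}).

Now take $\Phi_+=L\E_\mu$ and $\Phi_-=D\E_\mu$, and put
$S_\pm=(\C-\lambda)\Phi_\pm$. By (\ref{parts}),
$\langle\mu'|S_\pm\rangle=(\lambda'-\lambda)\langle\mu'|\Phi_\pm\rangle$. By
(\ref{idL}), (\ref{idD}) and (\ref{large}),
\begin{equation}
(\tilde\C-\lambda^*)S_\pm=0,\qquad
S_\pm=\pm iz\,\big(e^{i\xi}\mp(-1)^ne^{-i\xi}\big)+O(1).
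\end{equation}
The norm of $S_\pm$ is infinite, and the second integration by parts leaves a
boundary term:
\begin{equation}
0=\langle\eta\E_{\mu'}|(\tilde\C-\lambda^*)S_\pm\rangle
=(\lambda'-\lambda)^*\langle\eta\E_{\mu'}|S_\pm\rangle
+\big\langle[\C,\eta]\E_{\mu'}\big|S_\pm\big\rangle .
\end{equation}
In the last product the terms in $e^{\pm2i\xi}$ and the subleading terms vanish as
$\Lambda\to\infty$. Since $\int\dot\eta\,d^2z/\pi|z|^2=-1$, the remaining terms
tend to $\mp(1\pm(-1)^{n+n'})$. Hence
\begin{equation}
|\lambda-\lambda'|^2\,\langle\mu'|\Phi_\pm\rangle=\pm\big(1\pm(-1)^{n+n'}\big).
\end{equation}
This proves (\ref{Dmat}), because $D$ has no elements between states of equal
parity. It also proves (\ref{Lmat}) away from $\mu'=\pm\mu$.

By the symmetry $\E_{-\mu}=\E_\mu$, it remains only to examine $n'=n$ with
$x=\nu-\nu'$ near zero. There all singularities come from the two leading terms
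of (\ref{small}) in the region $|z|<1$. Put $W=A^*_{\mu'}A_\mu$, so that
$A^*_{-\mu'}A_{-\mu}=W^*$. The contribution of these terms to
$\langle\mu'|L^k|\mu\rangle$ is $2\,\re\big(W\int_{-\infty}^0L^ke^{ixL}dL\big)$,
where
\[
\int_{-\infty}^0e^{ixL}dL=\pi\delta(x)-i\,\Pf\frac1x,\qquad
\int_{-\infty}^0Le^{ixL}dL=\Pf\frac1{x^2}-i\pi\delta'(x).
\]
For $k=0$ the contact term is $2\pi|A_\mu|^2\delta(x)$, which is the
normalization (\ref{ortho}). For $k=1$ it is
\[
2\pi\,\im W\ \delta'(x)=-2\pi|A_\mu|^2\,(\partial_\nu\arg A_\mu)\,\delta(x).
\]
Thus $\ell=-\partial_\nu\arg A_\mu$, and (\ref{A}) gives (\ref{ell}).

\sect{Appendix A4.}{Calculation of the matrix of $D^2$.}

Let $n+n'$ be even, and let $n''$ run over the spins of the opposite parity.
From (\ref{complete}), (\ref{Dmat}) and partial fractions,
\begin{align}
\langle\mu'|D^2|\mu\rangle&=\sum_{n''}\int\frac{d\nu''}{\pi}\,
\frac{4|\mu''|^2}{|\mu''^2-\mu^2|^2\,|\mu''^2-\mu'^2|^2}\nonumber\\
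&=\frac1{|\mu^2-\mu'^2|^2}\sum_{n''}\int\frac{d\nu''}{\pi}\,
\Big|\sum_{i=1}^4e_iv_i\Big|^2 .
\label{bubble}
\end{align}
Here $v_i=1/(\mu''-\mu_i)$, with $\mu_i=(\mu,-\mu,\mu',-\mu')$ and
$e_i=(1,1,-1,-1)$. Because $\sum e_i=0$, one has
$|\sum e_iv_i|^2=-\sum_{i<k}e_ie_k|v_i-v_k|^2$. We therefore need only
\begin{equation}
T(\mu_i-\mu_k)=\sum_{n''}\int\frac{d\nu''}{\pi}\,|v_i-v_k|^2 .
\end{equation}

Write $\mu_i-\mu_k=j+is$, where $j$ is an integer which we may take non-negative.
Write also $\mu''-\mu_k=x+iy$, where $x$ runs over ${\mathbb Z}+\frac12$. The $y$
integrals of $|v_k|^2$ and $|v_i|^2$ give $1/|x|$ and $1/|x-j|$. The cross term
is computed by residues:
\begin{equation}
\int\frac{dy}{\pi}\,\frac1{(x+iy)(x-j-iy+is)}=\frac{2}{2x-j+is}\times
\begin{cases}1,&x>j,\\0,&0<x<j,\\-1,&x<0.\end{cases}
\end{equation}
All terms tend to zero at large $|x|$, so finite shifts of the summation
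variable are allowed. We find
\begin{equation}
T(j+is)=4\sum_{l=0}^\infty\left[\frac1{l+\frac12}
-\re\frac1{l+\frac{1+j+is}2}\right]
=2\left[\chi(0)-\chi\!\left(\frac{j+is}2\right)\right].
\end{equation}
The last sum and integral in (\ref{bubble}) equal
$2T(\mu+\mu')+2T(\mu-\mu')-T(2\mu)-T(2\mu')$, which gives (\ref{D2}). The first
line of (\ref{bubble}) is smooth at $\mu'=\pm\mu$, so there is no contact term.

\sect{Appendix A5.}{The limit of large rapidity.}

The maximum of $\chi$ is at $\mu=0$, where
$\chi(i\nu)=\chi(0)-\kappa\nu^2+O(\nu^4)$ with $\kappa=14\zeta(3)$. Put
$P=c'^*(0)\,c(0)\,e^{\tau\chi(0)}$. Laplace's method gives
\begin{equation}
{\cal A}_0=\frac{P}{2\sqrt\pi\,(\kappa\tau)^{3/2}}\,\big[1+O(1/\tau)\big].
\label{A0}
\end{equation}
In the same way the first term of (\ref{green}) contributes
$[\chi_c(0)+\beta d(0)]\,\tau+O(1)$ to ${\cal A}_1/{\cal A}_0$. The limit of
(\ref{ell}) is $\ell(0)=4\ln2-2\gamma_E$, so (\ref{scale}) gives
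$\ln(|q|^2/Q_0^2)=8\ln2-4$. This accounts for the second term of (\ref{asym}).

In the second term of (\ref{green}) the divided difference equals
\[
\int_0^\tau dy\ e^{y\chi(\mu)+(\tau-y)\chi(\mu')} .
\]
For non-zero even spin, $\chi\le\chi(0)-4$. The terms with $(n,n')\ne(0,0)$ are
therefore $O({\cal A}_0)$.

For $n=n'=0$ we have $c'^*rc=2U/(\nu^2-\nu'^2)^2$, where $U$ is smooth and even
in each of $\nu$ and $\nu'$, and $U(0,0)=\chi(0)c'^*(0)c(0)$. We rescale
$(\nu,\nu')=(u,u')/\sqrt{\kappa\tau}$. The leading contribution to ${\cal A}_1$ is
then $\beta\chi(0)P\,{\cal I}/\pi^2\kappa$, with
\begin{equation}
{\cal I}=\int du\ \Pf\!\int du'\,\frac{2u^2u'^2}{(u^2-u'^2)^2}\
\frac{e^{-u^2}-e^{-u'^2}}{u'^2-u^2}.
\end{equation}
The terms dropped have relative size $(u^2+u'^2)/\tau$, times a polynomial in the
smaller of $|u|,|u'|$. The integrand decreases as a Gaussian in the smaller
variable and as the inverse fourth power of the larger. The relative error is
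thus $O(1/\tau)$.

To evaluate ${\cal I}$ we use
\[
\frac{4uu'}{(u^2-u'^2)^2}=\frac1{(u-u')^2}-\frac1{(u+u')^2},\qquad
\Pf\frac1{x^2}=-\frac12\int dk\,|k|\,e^{ikx},
\]
after which the $u$ and $u'$ integrals are Gaussian:
\begin{align}
{\cal I}&=\int_0^1ds\ \Pf\!\int du\,du'\,\frac{uu'}{(u-u')^2}\,
e^{-su^2-(1-s)u'^2}\nonumber\\
&=-2\pi\int_0^1ds\,\sqrt{s(1-s)}=-\frac{\pi^2}4 .
\end{align}
Dividing by (\ref{A0}) gives
$-\frac12\beta\chi(0)\sqrt{\pi\kappa}\,\tau^{3/2}+O(\tau^{1/2})$, which completes
the derivation of (\ref{asym}).

\newpage
\end{document}
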